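\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{{\it #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\br}[2]{[\,#1\mid #2\,]}
\newcommand{\co}[1]{\langle #1|}
\newcommand{\hi}{{\hat\imath}}
\newcommand{\hj}{{\hat\jmath}}
\begin{document}
\title{Edelman-Greene coefficients in equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

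\begin{abstract}
We study the Schubert expansions of the double and triple Stanley functions of Lam, Lee, and Shimozono in equivariant $K$-theory. We obtain:
\begin{itemize}
\item a manifestly positive formula for the $K$-theoretic double Edelman-Greene coefficients of every permutation, going beyond the cohomological formula of Chou-Yu and the vexillary formula of Gregory-Hamaker-Yu;
\item a manifestly positive formula for all triple Edelman-Greene coefficients, in $K$-theory as well as in cohomology;
\item more generally, a positive rule for multiplying a double stable Grothendieck function by a triple Stanley function.
\end{itemize}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Double Edelman-Greene coefficients}
Let $S_\Z$ be the group of finitely supported permutations of $\Z$. To each $w\in S_\Z$, Lam, Lee, and Shimozono \cite{LLS} attached a double Stanley symmetric function. Its coefficients in the double Schur basis are the \defn{double Edelman-Greene coefficients} $j^w_\la(a)$. Using positivity in equivariant quantum cohomology, they proved \cite[Theorem 4.22]{LLS} that $j_\la^w(a)$ lies in $\Z_{\ge0}[a_i-a_j\mid i\prec j]$, where
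$$1\prec2\prec3\prec\cdots\prec-2\prec-1\prec0.$$
Anderson \cite{An1,An2} gave a direct geometric proof and bounded the multiplicities of the factors. Chou and Yu \cite{CY} then found a combinatorial formula exhibiting both the positivity and the bounds.

\subsection{$K$-theory}
In $K$-theory, differences are replaced by $x\ominus y:=(x-y)/(1+\beta y)$, and $j^w_\la(a)$ by a coefficient $k^w_\la(a)$ that recovers it at $\beta=0$ \cite{LLS:K}; see \S\ref{SS:Stanley}. Positivity of $k^w_\la(a)$ was conjectured in \cite[Conjecture 8.23]{LLS:K} and proved geometrically by Anderson \cite[Theorem B]{An2}. To our knowledge, a positive formula has been available only for vexillary $w$, by work of Gregory, Hamaker, and Yu \cite{GHY}. We remove this restriction.

For a set $\cS$ of expressions $x\ominus y$, an \defn{$\cS$-monomial} is a nonnegative power of $\beta$ times a product of \emph{distinct} members of $\cS$. A finite sum of $\cS$-monomials is \defn{$\cS$-positive}.

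\begin{thm}\label{T:intro double}
Let $\cS=\{a_i\ominus a_j\mid i\prec j\}$. For every $w\in S_\Z$ and every partition $\la$, Theorem~\ref{T:double} expresses $k^w_\la(a)$ as a sum of $\cS$-monomials.
\end{thm}

The sum is assembled from certain marked Young diagrams, and no subtraction occurs in it. Its terms involve auxiliary variables $a_i$ with $|i|$ large, on which the total does not depend. This is why no factor is repeated, whereas in \cite{CY,GHY} a factor with $j\le0<i$ may occur twice.

\subsection{Triple coefficients}
The triple Stanley functions of \cite[\S10]{LLS} have two alphabets of parameters, $a$ and $b$. That paper computes the resulting coefficients $j^w_\la(a,b)$ for hooks $\la$, and suggests a positivity property for all $\la$. We treat more generally the coefficients in
\begin{equation}\label{E:intro}
F_w(x_{\le0}/b_{\le0};a)\,G_\mu(x_{\le0}/b_{\le0};b)=\sum_\la k^w_{\la/\mu}(a,b)\,G_\la(x_{\le0}/b_{\le0};b),
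\end{equation}
where $F_w$ is the $K$-theoretic triple Stanley function and $G_\la$ is the double stable Grothendieck function. Thus $k^w_\la(a)=k^w_{\la/\emptyset}(a,a)$, and $j^w_\la(a,b)$ is the value of $k^w_{\la/\emptyset}(a,b)$ at $\beta=0$.

\begin{thm}\label{T:intro triple}
Let $\cS=\{b_i\ominus a_j\mid i>0,\ j\in\Z\}\cup\{a_j\ominus b_i\mid i\le0,\ j\in\Z\}$. For every $w\in S_\Z$ and all partitions $\la,\mu$, Theorem~\ref{T:triple} expresses $k^w_{\la/\mu}(a,b)$ as a sum of $\cS$-monomials.
\end{thm}

For $\beta=0$ and $\mu=\emptyset$, positivity in two alphabets is due to Anderson \cite[\S8]{An1}, who derived it from the geometry of the direct sum map. The formula appears to be new even in that case. For Grassmannian $w$, the product \eqref{E:intro} is a supersymmetric counterpart of the products studied by Molev and Sagan \cite{MS} and by Fan, Guo, and Xiong \cite{FGX}. Note that Theorem~\ref{T:intro double} does not follow by setting $b=a$ in Theorem~\ref{T:intro triple}, since this creates factors of the wrong sign.

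\subsection{Durfee components}
Both formulae come from one recursion (Theorem~\ref{T:recursion}) in the $0$-Hecke algebra. It introduces the variables $a_j$ one at a time and follows the Frobenius coordinates of $\la$. At each step the arms and the legs evolve independently, and the Durfee square either stays fixed or grows by one.

Several ingredients are borrowed. The calculus in the $0$-Hecke algebra is that of Fomin and Kirillov \cite{FK}. Insertion of a variable is the pattern map of Bergeron and Sottile \cite{BS}. Proposition~\ref{P:Pieri} is a form of the $K$-theoretic Pieri rule (compare \cite{LeSo,Sa}), which we prove in the shape we need. The reduction of the double coefficients to a positive and a nonpositive half follows \cite{GHY,CY}. Our separation of arms from legs is a relative of the diagonal cut in those papers, and Corollary~\ref{C:several} was suggested by the reversal of chains in \cite{CY}.

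\section{Grothendieck polynomials}
This section fixes conventions and collects standard facts.

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$ and $S_+=\bigcup_mS_m$. A \defn{$d$-word} is a sequence of $d$ distinct positive integers. We identify it with the element of $S_+$ that begins with it and has no descent after position $d$. For a $d$-subset $I\subset\Z_{>0}$, let $w_I$ be the increasing $d$-word with entries $I$, and let $I^+:=\{1\}\cup(I+1)$.

For a partition $\la$, let $w_\la\in S_\Z$ be the permutation with no descent outside $0$ and with $w_\la(1-i)=\la_i-i+1$ for $i\ge1$. Let $d(\la)$ be the size of the Durfee square, and put
$$I(\la):=\{\la_i-i+1\mid i\le d(\la)\},\qquad J(\la):=I(\la').$$
This identifies partitions with pairs of finite subsets of $\Z_{>0}$ of equal size.

Scalars are rational functions in $\beta$ and the variables. Put $\dot x:=1+\beta x$ and $\bar x:=0\ominus x$. Then $1+\beta(x\ominus y)=\dot x/\dot y$ and $\bar x\ominus\bar y=y\ominus x$. For $x=(x_1,\dots,x_m)$, put $x^\dagger:=(\bar x_m,\dots,\bar x_1)$, and let $x_\hi$ be $x$ with $x_i$ removed. We write $x\sim y$ if $x$ is a rearrangement of $y$. Commas denote concatenation.

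The \defn{$0$-Hecke algebra} $\cH$ has generators $A_1,A_2,\dots$ satisfying the braid relations and $A_i^2=\beta A_i$. It has basis $\{A_v\mid v\in S_+\}$. An element is $\cS$-positive if all its coefficients are. If $\cS$ and $\cS'$ are disjoint, then the product of an $\cS$-positive element and an $\cS'$-positive element is $(\cS\cup\cS')$-positive. Put $h_i(x):=1+xA_i$.

Sending any set of generators to zero is an algebra map. Hence the span $\cH_m$ of $\{A_v\mid v\in S_m\}$ is both a subalgebra and a quotient of $\cH$. To compute \defn{in $\cH_m$} is to set $A_i=0$ for $i\ge m$; for $m\le1$ only the scalars remain. We use three maps:
\begin{itemize}
\item the shift $\gamma:A_i\mapsto A_{i+1}$, which also maps the quotient $\cH_m$ to the quotient $\cH_{m+1}$;
\item the automorphism $\omega:A_i\mapsto A_{m-i}$ of $\cH_m$;
\item the anti-automorphism $*$ that fixes $\beta$ and each $A_i$, and replaces every variable $x$ by $\bar x$.
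\end{itemize}
We also write $\gamma$ and $\omega$ for the corresponding maps on permutations.

\subsection{Double Grothendieck polynomials}
For sequences $x,y$ of length $m$, the double Grothendieck polynomials are given by \cite{FK}
$$\br yx=\sum_{v\in S_m}\G_v(x;y)A_v:=\prod_{i=1}^{m-1}h_{m-1}(x_i\ominus y_{m-i})\cdots h_{i+1}(x_i\ominus y_2)\,h_i(x_i\ominus y_1).$$
The polynomial $\G_v$ does not depend on $m$.

\begin{prop}\label{P:rules} We have
\begin{enumerate}
\item $\br yy=1$ and $\br yz\br zx=\br yx$;
\item $\br y{\dots,x_{i+1},x_i,\dots}=\br yx\,h_i(x_{i+1}\ominus x_i)$;
\item $\br{t,y}{t,x}=\gamma\br yx$;
\item $\br yx^*=\br xy$;
\item if $x\sim y$, then $\br{y,z}{x,z}=\br yx$ and $\omega\br yx=\br{y^\dagger}{x^\dagger}$.
\end{enumerate}
\end{prop}
\begin{proof}
Parts (1) and (2) are the Cauchy identity and the divided difference recurrence \cite{FK}. For $x\sim y$ they write $\br yx$ as a product of factors $h_i$, and (3)--(5) are checked one factor at a time. Parts (3) and (4) follow in general because $\br yx$ is the image of $\br{y,x}{x,y}$ in $\cH_m$.
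\end{proof}

We use these rules without further comment. By (2) and (4), $\G_v$ is symmetric in $x_i,x_{i+1}$ when $vs_i>v$, and in $y_i,y_{i+1}$ when $s_iv>v$.

\subsection{Extracting coefficients}
Let $\partial_i$ be the usual divided difference, and put
$$D_if:=\frac{s_if-f}{x_{i+1}\ominus x_i}=\dot x_i\,\partial_if.$$
The $D_i$ satisfy the same relations as the $A_i$, and $D_i(gf)=(s_ig)D_if+(D_ig)f$. Define
$$\co v_yf:=(D_vf)|_{x=y}.$$
Since $D_v\br yx=\br yxA_v$, we have $\co v_y\G_u(x;y)=\delta_{uv}$. The $\G_u(x;y)$ indexed by $d$-words form a basis of the polynomials in $x_1,\dots,x_d$, and the $\co u_y$ are the dual functionals.

If $y_1,\dots,y_m$ are distinct, then each $\co v_y$ with $v\in S_m$ is a linear combination of the evaluations at the $m!$ points $x\sim y$. Counting dimensions, we obtain
\begin{equation}\label{E:interp}
f(x)=\sum_{v\in S_m}\G_v(x;y)\,\co v_yf\qquad\text{for all }x\sim y,
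\end{equation}
and the coefficients are determined by this property.

\subsection{Stanley functions}\label{SS:Stanley}
Let $w\in S_\Z$ be supported in $(p,q]$, and regard it as an element of $S_{q-p}$. For sequences $z,y$ of length $d$, define
$$F_w(z/y;a):=\G_{\gamma^d(w)}(z,a_{p+1},\dots,a_q;\ y,a_{p+1},\dots,a_q),\qquad G_\la:=F_{w_\la}.$$
These functions are \defn{supersymmetric}: they are symmetric in $z$ and in $y$, and an entry common to $z$ and $y$ may be deleted. For the same reason they do not depend on $(p,q]$.

To compare with \cite{LLS,LLS:K}, take $z/y=x_{\le p}/a_{\le p}$ and replace the first copy of each $a_i$, $p<i\le q$, by $x_i$. This gives the back stable double Grothendieck polynomial. The map $\eta_a$ of those papers fixes $x_{\le0}/a_{\le0}$ and sends each individual $x_i$ to $a_i$, so it sends $x_{\le p}/a_{\le p}$ to $x_{\le0}/a_{\le0}$. Hence $F_w(x_{\le0}/a_{\le0};a)$ is the double Stanley function and $F_w(x_{\le0}/b_{\le0};a)$ is the triple one.

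Given $N$, write $b_-=(b_{1-N},\dots,b_0)$ and $b_+=(b_1,b_2,\dots)$. If $x$ has length $N\ge\ell(\la)$, then
\begin{equation}\label{E:Grass}
G_\la(x/b_-;b)=\G_{\gamma^N(w_\la)}(x;b_-,b_+).
\end{equation}
Indeed, take $p=-N$. The polynomial $\G_{\gamma^{2N}(w_\la)}$ is symmetric in its first $2N$ variables, so we may exchange $x$ with $b_-$ and apply Proposition~\ref{P:rules}(3). The coefficients in \eqref{E:intro} are therefore
$$k^w_{\la/\mu}(a,b)=\co{\gamma^N(w_\la)}_{(b_-,b_+)}\,F_w(x/b_-;a)\,G_\mu(x/b_-;b).$$
Setting the first entry of $x$ equal to $b_{1-N}$ shows that they do not depend on $N\ge\ell(\la),\ell(\mu)$.

\section{Marked diagrams}
Throughout this section we fix $0\le p\le m$ and $y=(y_1,\dots,y_m)$.

\subsection{Inserting one variable}
Let $I$ be a $p$-subset of $[m]$. Consider the Young diagram with rows labeled by $I\cup\{m+1\}$, decreasing from the top, and columns labeled by $[m]\setminus I$, increasing from the left. Row $i$ has a box in column $k$ when $k<i$. Place the letter $s_{p+1+c-r}$ in the $c$-th box of the $r$-th row. Reading the rows from bottom to top, each from right to left, gives a reduced word for $w_{I\cup\{m+1\}}$.

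A \defn{marked diagram} for $I$ is a set $\Gamma$ of boxes, called marks, such that
\begin{enumerate}
\item each column has at most one mark, and
\item no box has both a mark above it in its column and a mark to its left in its row.
\end{enumerate}
Condition (2) is Postnikov's Le-condition \cite{Po}. Let $A_\Gamma$ be the product of the generators in the unmarked boxes, in reading order, and put
$$\wt(\Gamma):=\prod_{\text{unmarked columns }k}(t\ominus y_k)\prod_{\text{marked rows }i\le m}\bigl(1+\beta(t\ominus y_i)\bigr).$$

Let $\cM:=\cH_m\,\gamma^p(\cH)$. It has a basis consisting of the $A_u$ with $u=w_I\,u'\,\gamma^p(u'')$, where $I$ is a $p$-subset of $[m]$, $u'\in S_p$, and $u''\in S_+$. Define a linear map $\Psi_t$ on $\cM$ by
\begin{equation}\label{E:Psi}
\Psi_t(A_u)=\sum_vP^p_{u,v}(t;y)A_v:=\sum_\Gamma\wt(\Gamma)\,A_\Gamma\,A_{u'}\,\gamma^{p+1}(A_{u''}),
\end{equation}
where $\Gamma$ runs over the marked diagrams for $I$. Row and column labels are distinct, so $P^p_{u,v}(t;y)$ is $\{t\ominus y_k\mid k\in[m]\}$-positive.

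\begin{example}
For $m=2$, $p=1$, and $I=\{2\}$, the diagram is a column of two boxes, and
$$\Psi_t(A_1)=(t\ominus y_1)A_1A_2+A_1+\bigl(1+\beta(t\ominus y_2)\bigr)A_2.$$
\end{example}

\begin{prop}\label{P:Pieri}
For $u\in S_m$, we have $\co u_y\br{y,t}{x_{\le p},t,x_{>p}}=\Psi_t(A_u)$.
\end{prop}
\begin{proof}
Put $g(x)=t\ominus x$, $\hat g=1+\beta g$, and $e=\prod_{i=p+2}^{m+1}g(x_i)$. For a function $\phi$ of $x_1,\dots,x_{m+1}$, expand $D_m\cdots D_{p+1}(e\phi)$ over the subwords of $s_m\cdots s_{p+1}$ and set $x_{m+1}=t$. A proper subword sends some $i\ge p+2$ to $m+1$, so its term vanishes. The full word has coefficient $\prod_{i=p+1}^m(t\ominus x_i)^{-1}$. The result is therefore $\phi(x_{\le p},t,x_{>p})$.

The factorizations $u\,s_m\cdots s_{p+1}=w_{I\cup\{m+1\}}\,u'\,\gamma^{p+1}(u'')$ are length-additive, and $e$ commutes with $D_{u'}$ and $D_{\gamma^{p+1}(u'')}$. Taking $\phi=\br{y,t}{x_1,\dots,x_{m+1}}$ and noting that $\hat g(t)=1$, we are reduced to the operator identity
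\begin{equation}\label{E:operator}
D_{w_{I\cup\{m+1\}}}\circ e=\sum_\Gamma\ \prod_{\text{unmarked columns }k}g(x_k)\prod_{\text{marked rows }i}\hat g(x_i)\ D_\Gamma.
\end{equation}
The Leibniz rule gives
\begin{align*}
D_i\circ\rho(x_i)g(x_{i+1})&=g(x_i)\rho(x_{i+1})\,D_i+\hat g(x_{i+1})\qquad\text{for }\rho\in\{1,\hat g\},\\
D_i\circ\hat g(x_i)&=\hat g(x_{i+1})\,(D_i-\beta).
\end{align*}
Move $e$ through the boxes, starting in the northwest corner. Initially each row carries the factor $1$ and each column carries the factor $g$. At a box with letter $s_i$, the row's factor enters in the variable $x_i$ and leaves in $x_{i+1}$, and the column's factor does the opposite. Mark the box when the term $\hat g(x_{i+1})$ of the first identity is chosen. From then on its row carries $\hat g$ and its column carries $1$. We obtain the right side of \eqref{E:operator} summed over all $\Gamma$ satisfying (1), except that a box violating (2) contributes $D_i-\beta$ in place of $D_i$. Call such a box \emph{bad}. We must show that every term with a bad box vanishes.

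Draw a crossing in each unmarked box and a pair of elbows in each mark, so that wires run east and south. If two wires cross twice in succession, then they exchange their horizontal and vertical roles, and the second crossing is in a bad box. Now choose a bad box $(r,c)$, in matrix coordinates, with no other bad box weakly northwest of it. Let $s_i$ be its letter. By commutation we may apply the remaining boxes of the $r\times c$ rectangle first. Their unmarked letters form a reduced word, say for $v$.

Let $(r,c')$ be the nearest mark to the left of $(r,c)$, and let $(r',c)$ be the mark above it. There is no mark $(r',c'')$ with $c'<c''<c$, since $(r,c'')$ would then be bad. Hence the two wires entering $(r,c)$ have already crossed at $(r',c')$. So $s_iv<v$, and $(D_i-\beta)D_v=0$.
\end{proof}

\subsection{Inserting several variables}
\begin{cor}\label{C:several}
For $u\in S_m$ and $c=(c_1,\dots,c_r)$, we have
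$$\co u_y\br{y,c}{x_{\le p},c,x_{>p}}=\Psi_{c_1}\cdots\Psi_{c_r}(A_u).$$
In particular, this element is $\{c_j\ominus y_k\}$-positive.
\end{cor}
\begin{proof}
Let $x\sim y$. Proposition~\ref{P:Pieri} and \eqref{E:interp} give $\Psi_t\br yx=\br{y,t}{x_{\le p},t,x_{>p}}$. The element
\begin{equation}\label{E:split}
\br{y,c}{x_{\le p},c,x_{>p}}=\br yx\,\gamma^p\br{x_{>p},c}{c,x_{>p}}
\end{equation}
lies in $\cM$. By \eqref{E:Psi} we have $\Psi_t(B\,\gamma^p(B'))=\Psi_t(B)\,\gamma^{p+1}(B')$, so $\Psi_t$ sends \eqref{E:split} to $\br{y,t,c}{x_{\le p},t,c,x_{>p}}$. By induction, \eqref{E:split} equals $\Psi_{c_1}\cdots\Psi_{c_r}\br yx$. Now apply $\co u_y$.
\end{proof}

\section{Transfer matrices}
In this section we construct the matrices that govern the arms of a partition. Polynomials in $z=(z_1,\dots,z_d)$ take values in $\cH$ or in a quotient $\cH_m$, and $b=(b_1,b_2,\dots)$ is any alphabet.

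\subsection{Balanced polynomials}
Call $f$ \defn{balanced} if $f(z')=f(z)\br z{z'}$ for all $z'\sim z$. Equivalently, $D_if=fA_i$ for $i<d$. Call $f$ \defn{shifted balanced} if instead $D_if=fA_{i+1}$. For a $d$-subset $I$, the polynomial
$$E_I(z;b):=\sum_{v\in S_d}\G_{w_Iv}(z;b)A_v$$
is balanced. If $f$ is balanced, then $\co{w_Iv}_bf=(\co{w_I}_bf)A_v$, so that
\begin{equation}\label{E:expand}
f=\sum_{|I|=d}(\co{w_I}_bf)\,E_I(z;b).
\end{equation}
Fix a variable $t$ and put
$$R(z):=\br{t,z}{z,t}=h_1(z_1\ominus t)\cdots h_d(z_d\ominus t),\qquad Tf:=\gamma(f)\,R.$$
If $f$ is balanced then so is $Tf$. Since $E_{I^+}$ is balanced and $E_{I^+}(t,z;t,b)=\gamma E_I(z;b)$, we have
\begin{equation}\label{E:TE}
TE_I(z;b)=E_{I^+}(z,t;t,b).
\end{equation}

\subsection{Division and sweeping}
For a scalar $q$, put $\Pi_q(z):=\prod_i(z_i\ominus q)$ and
$$(H_qf)(z):=(D_1\cdots D_df)(q,z_1,\dots,z_d).$$
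For $y=(y_1,\dots,y_r)$, put $H_y:=H_{y_r}\cdots H_{y_1}$.

\begin{lem}\label{L:H} Let $f$ be a polynomial in $d$ variables.
\begin{enumerate}
\item For each $d$-word $u$, we have $\co u_bH_qf=\co{u+1}_{(q,b)}f$. In particular, $H_q\G_v(\,\cdot\,;q,b)=0$ when the $d$-word $v$ contains $1$.
\item We have $H_q(\Pi_qf)=f$.
\item We have $(H_yf)(z)=(D_{w_{[r+1,r+d]}}f)(y,z)$, and $H_y$ is symmetric in $y$.
\end{enumerate}
\end{lem}
\begin{proof}
The word $u+1$ has the length-additive factorization $\gamma(u)s_1\cdots s_d$. This gives (1) and the formula in (3). For $i<r$ we have $D_iD_{w_{[r+1,r+d]}}=D_{w_{[r+1,r+d]}}D_{d+i}$, which kills $f$. This gives the symmetry. For (2), expand $D_1\cdots D_d(\Pi_qf)$ over subwords. At $(q,z)$ only the full word survives, and its coefficient is $1/\Pi_q(z)$.
\end{proof}

For a shifted balanced polynomial $g$ in $d-1$ variables, define its \defn{sweep}
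$$(\Sigma g)(z):=\sum_{i=1}^d\kappa_i(z)\,g(z_\hi)\,\br{z_i,z_\hi}z,\qquad\kappa_i(z):=\prod_{k\ne i}\frac1{z_k\ominus z_i}.$$

\begin{lem}\label{L:sweep}
The sweep $\Sigma g$ is a balanced polynomial, and $H_q\Sigma g=0$ for all $q$.
\end{lem}
\begin{proof}
Let $\cH'$ be the subalgebra generated by $A_2,\dots,A_{d-1}$, and let $V$ be the algebra in which $g$ takes values. It suffices to prove the claims in the induced module
$$V\otimes_{\cH'}\cH_d=\bigoplus_{k=1}^dV\otimes A_1\cdots A_{k-1}.$$
The element $g(z_\hi)\otimes\br{z_i,z_\hi}z$ does not depend on the order in which $z_\hi$ is listed. Hence $\Sigma g$ is balanced. Write $\Sigma g=\sum_kg_k\otimes A_1\cdots A_{k-1}$. Since
$$\br{z_i,z_\hi}z=h_1(z_1\ominus z_i)\cdots h_{i-1}(z_{i-1}\ominus z_i),$$
only $i=d$ contributes to $g_d$, and $g_d=g(z_1,\dots,z_{d-1})$. Comparing coefficients of $A_1\cdots A_k$ in $D_k\Sigma g=(\Sigma g)A_k$ gives $g_k=(D_k-\beta)g_{k+1}$. So every $g_k$ is a polynomial. Finally, $D_dg_d=0$, and $D_1\cdots D_dD_k=D_{k+1}D_1\cdots D_d$ for $k<d$. Thus $D_1\cdots D_d$ kills every $g_k$.
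\end{proof}

\begin{prop}\label{P:commute}
Let $f$ be balanced in $d\ge1$ variables, and let $y=(y_1,\dots,y_r)$ with $r\ge1$. Then
$$H_yTf=TH_yf+\frac{\dot y_r}{\dot t}\,\Sigma\bigl(\gamma(f^\flat)\,A_1\,\gamma(R)\bigr),\qquad\text{where }f^\flat:=(H_{y_1,\dots,y_{r-1}}f)(y_r,\,\cdot\,).$$
\end{prop}
\begin{proof}
The balanced polynomial $f-\Sigma(\Pi_qf(q,\cdot))$ vanishes at $z_1=q$, hence at each $z_i=q$. It is therefore a multiple of $\Pi_q$, and by Lemmas~\ref{L:H}(2) and~\ref{L:sweep} the quotient is $H_qf$. Thus $H_qf$ is balanced, and
\begin{equation}\label{E:Hq}
H_qf=\frac f{\Pi_q}-\sum_{i=1}^d\frac{\kappa_i(z)}{z_i\ominus q}\,f(q,z_\hi)\,\br{z_i,z_\hi}z.
\end{equation}
Compute $H_qTf$ and $TH_qf$ from \eqref{E:Hq}, using
\begin{align*}
R(q,z_\hi)&=h_1(q\ominus t)\,\gamma(R(z_\hi)),\\
\gamma\bigl(\br{z_i,z_\hi}z\bigr)R(z)&=h_1(z_i\ominus t)\,\gamma(R(z_\hi))\,\br{z_i,z_\hi}z.
\end{align*}
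Since $h_1(z_i\ominus t)-h_1(q\ominus t)=(z_i\ominus q)(\dot q/\dot t)A_1$, the case $r=1$ follows. The argument of $\Sigma$ is shifted balanced because $A_1$ commutes with $\gamma^2(\cH)$. The general case follows by induction, as $H_{y_r}$ kills the sweep produced at the previous step.
\end{proof}

\subsection{The matrices}
Let $I,I'$ be $d$-subsets, and choose $m$ with $I^+,I'\subset[m]$. In terms of the coefficients in \eqref{E:Psi}, define
\begin{align*}
X_{I,I'}(t;b)&:=\sum_{v\in S_{d+1}}P^{m-d}_{\omega(w_{I'}),\,\omega(w_{I^+}v)}(\bar t;\bar b_m,\dots,\bar b_1)\,A_v,\\
\tilde X_{I,I'}(t;b)&:=\sum_{v\in S_{d+1}}P^d_{w_{I'},\,w_{I^+}v}(t;t,b_1,\dots,b_{m-1})\,A_v.
\end{align*}
Here $\omega(w_{I'})$ is taken in $S_m$ and $\omega(w_{I^+}v)$ in $S_{m+1}$.

For $|I|=d-1$ and $|I'|=d$, obtain $Y_{I,I'}(t;b)$ from $X_{I^+,I'+1}(t;(t,b))$ by replacing $A_v$ with $A_{s_1v}$ if $s_1v<v$, and with $0$ otherwise. Obtain $\tilde Y$ from $\tilde X$ in the same way. Since $t\ominus t=0$, the definitions show that
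\begin{equation}\label{E:pos}
X,Y\text{ are }\{b_k\ominus t\}\text{-positive},\qquad\tilde X,\tilde Y\text{ are }\{t\ominus b_k\}\text{-positive}.
\end{equation}

\begin{prop}\label{P:transfer}
Put $S_I(z;b):=\Sigma\bigl(\gamma(TE_I(\,\cdot\,;b))\bigr)(z)$, a polynomial in $|I|+1$ variables. Then
\begin{align*}
TE_I(z;b)&=\sum_{I'}X_{I,I'}(t;b)\,E_{I'}(z;b)=\sum_{I'}\tilde X_{I,I'}(t;b)\,E_{I'}(z;t,b),\\
A_1S_I(z;b)&=\sum_{I'}A_1Y_{I,I'}(t;b)\,E_{I'}(z;b)=\sum_{I'}A_1\tilde Y_{I,I'}(t;b)\,E_{I'}(z;t,b).
\end{align*}
\end{prop}
\begin{proof}
By \eqref{E:expand} and \eqref{E:TE}, the first line asks for the value of $\co{w_{I'}}$ on $\G_{w_{I^+}v}(z,t;t,b)$, in each of the alphabets $b$ and $(t,b)$. For $(t,b)$ this is Proposition~\ref{P:Pieri} with $y=(t,b_1,\dots,b_{m-1})$. For $b$, put $y=(b_1,\dots,b_m)$. If $x\sim y$ and $v'\in S_{m+1}$, then Propositions~\ref{P:rules}(5) and~\ref{P:Pieri} give
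\begin{align*}
\G_{v'}(x_{\le d},t,x_{>d};t,y)&=\G_{\omega(v')}\bigl((x^\dagger)_{\le m-d},\bar t,(x^\dagger)_{>m-d};y^\dagger,\bar t\,\bigr)\\
&=\sum_{u\in S_m}P^{m-d}_{\omega(u),\omega(v')}(\bar t;y^\dagger)\,\G_u(x;y).
\end{align*}
Now use the uniqueness in \eqref{E:interp}.

For the second line, apply Proposition~\ref{P:commute} to $f=E_{I^+}(z;t,b)$ with $y=(t)$. Here $H_tf=0$ by Lemma~\ref{L:H}(1), and $f^\flat=\gamma E_I(\,\cdot\,;b)$. Thus $A_1S_I=H_tTf$. By Lemma~\ref{L:H}(1) and the first line,
$$A_1\co{w_{I'}}_bS_I=\co{w_{I'+1}}_{(t,b)}Tf=X_{I^+,I'+1}(t;(t,b)).$$
This element lies in $A_1\cH$, which is spanned by the $A_v$ with $s_1v<v$. It therefore equals $A_1Y_{I,I'}(t;b)$. The same argument applies to $\tilde Y$.
\end{proof}

\begin{example}\label{X:small}
We have $X_{\emptyset,\emptyset}=1$, and $Y_{\emptyset,\{k\}}=\delta_{k,1}$. For $d=1$, the nonzero entries of $X$ are
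$$X_{\{k\},\{k\}}=h_1(b_k\ominus t),\qquad X_{\{k\},\{k+1\}}=\bigl(1+\beta(b_k\ominus t)\bigr)A_1.$$
\end{example}

\section{Durfee components}
\subsection{Stable families}
A \defn{stable family of level $n\in\Z$} consists of elements $f_d(z;y)\in\cH_{d+n}$, for $0\le d\le N$ and sequences $z,y$ of length $d$, that are polynomial in $z$ and $\bar y$ and satisfy
\begin{align*}
f_d(z';y')&=\br{y'}y\,f_d(z;y)\,\br z{z'}\qquad\text{for }z'\sim z,\ y'\sim y,\\
f_d(q,z;q,y)&=\gamma f_{d-1}(z;y)\qquad\text{for $z,y$ of length }d-1
\end{align*}
in $\cH_{d+n}$. A supersymmetric function is a stable family of level $-N$. If $a$ has length at least $n$, then the images of $\br{y,a}{z,a}$ form a stable family of level $n$, and so do their products with a supersymmetric function. The \defn{Durfee components} of $f$ are
$$\hat f_d(z;y):=\bigl(H_yf_d(\,\cdot\,;y)\bigr)(z).$$
The next lemma shows that $\hat f_d$ controls the partitions with Durfee square of size $d$.

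\begin{lem}\label{L:extract}
Let $\ell(\la)\le N$, $d=d(\la)$, and $\sigma=\omega(w_{J(\la)})\in S_N$. Then
$$\co{\gamma^N(w_\la)}_{(b_-,b_+)}f_N(x;b_-)=\co\sigma_{b_-}\co{w_{I(\la)}}_{b_+}\ \br{b_-}{x',y}\,\gamma^{N-d}\hat f_d(z;y).$$
Here $x'$ has length $N-d$, the functional $\co\sigma$ acts on $(x',y)$, and $\co{w_{I(\la)}}$ acts on $z$.
\end{lem}
\begin{proof}
There is a length-additive factorization $\gamma^N(w_\la)=\sigma\cdot\gamma^N(w_{I(\la)})\cdot\gamma^{N-d}(w_{[d+1,2d]})$. By Lemma~\ref{L:H}(3), the operator of the last factor turns $f_N(\,\cdot\,;b_-)$ into the function $(H_yf_N(x',\,\cdot\,;b_-))(z)$ of $(x',y,z)$. Only its values at $(x',y)\sim b_-$ matter. At these points, stability gives $f_N(x',\,\cdot\,;b_-)=\br{b_-}{x',y}\,\gamma^{N-d}f_d(\,\cdot\,;y)$.
\end{proof}

An \defn{array} is a collection $K=(K_{J,I})$ of elements of $\cH$, indexed by pairs with $|J|=|I|$, with finitely many nonzero entries. Let $\delta_\mu$ be the array whose only nonzero entry is a $1$ at $(J(\mu),I(\mu))$. We say that $K$ \defn{represents} $f$ in the alphabets $(c,b)$ if, for $0\le d\le N$,
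$$\hat f_d(z;y)=\sum_{|J|=|I|=d}E_J(y;c)^*\,K_{J,I}\,E_I(z;b)\qquad\text{in }\cH_{d+n}.$$
By Lemma~\ref{L:H}(1), $\delta_\emptyset$ represents the level $0$ family $\br yz$ in any alphabets.

\begin{cor}\label{C:scalar}
Let $c=(b_0,b_{-1},\dots)$, and put $\Phi_\la:=\G_{w_{J(\la)}}(y;c)^*\,\G_{w_{I(\la)}}(z;b_+)$.
\begin{enumerate}
\item Suppose $F$ is supersymmetric and $\hat F_d=\sum_{d(\la)=d}k_\la\Phi_\la$, a finite sum. Then $k_\la$ is the coefficient of $G_\la(x/b_-;b)$ in $F(x/b_-)$, for $N$ large.
\item The $d$-th Durfee component of $G_\mu(z/y;b)$ is $\Phi_\mu$ if $d=d(\mu)$, and $0$ otherwise.
\end{enumerate}
\end{cor}
\begin{proof}
For $J\subset[N]$ and $(x',y)\sim b_-$, Proposition~\ref{P:rules}(5) gives $\G_{w_J}(y;c)^*=\G_{\omega(w_J)}(x',y;b_-)$. So the $\Phi_\la$ with $d(\la)=d$ are dual to the functionals on the right side of Lemma~\ref{L:extract}. This proves (1).

For (2), let $\Delta$ be the difference between the component and its asserted value. For large $N$, every $\co\sigma_{b_-}\co u_{b_+}$ with $\sigma\in S_N$ and $u\in S_+$ kills $\Delta$. For the pairs occurring in Lemma~\ref{L:extract}, this follows from \eqref{E:Grass}. For the others, it holds because $\Delta$ is symmetric in $y$ and in $z$ and does not involve $x'$. By \eqref{E:interp}, $\Delta$ vanishes whenever $y$ consists of distinct variables $b_k$ with $k\le0$. Only finitely many $b_k$ occur in $\Delta$, so $\Delta=0$.
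\end{proof}

\subsection{The recursion}
Define an operator $\cT=\cT(t;c,b)$ on arrays as follows. For $|J'|=|I'|=d$,
\begin{equation}\label{E:recursion}
\begin{aligned}
(\cT K)_{J',I'}:={}&\sum_{|J|=|I|=d}X_{J,J'}(t;c)^*\,\gamma(K_{J,I})\,X_{I,I'}(t;b)\\
&+\sum_{|J|=|I|=d-1}Y_{J,J'}(t;c)^*\,A_1\,\gamma^2(K_{J,I})\,Y_{I,I'}(t;b).
\end{aligned}
\end{equation}
Define $\tilde\cT(t;c,b)$ in the same way, with the right-hand factors $X_{I,I'}$ and $Y_{I,I'}$ replaced by $\tilde X_{I,I'}$ and $\tilde Y_{I,I'}$.

\begin{thm}\label{T:recursion}
Let $f$ and $f'$ be stable families of levels $n$ and $n+1$ with $f'_d=R(y)^*\,\gamma(f_d)\,R(z)$. Suppose $K$ represents $f$ in the alphabets $(c,b)$. Then $\cT K$ represents $f'$ in $(c,b)$, and $\tilde\cT K$ represents $f'$ in $(c,(t,b))$.
\end{thm}
\begin{proof}
The case $d=0$ is clear. For $d\ge1$, Proposition~\ref{P:commute} gives
\begin{equation}\label{E:two terms}
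\hat f'_d=R(y)^*\,\gamma(\hat f_d)\,R(z)+\frac{\dot y_d}{\dot t}\,R(y)^*\,\Sigma\bigl(\gamma(f^\flat)A_1\gamma(R)\bigr),
\end{equation}
where $f^\flat$ is formed from $f_d(\,\cdot\,;y)$. By Proposition~\ref{P:transfer} and its image under $*$, the first term accounts for the first sum in \eqref{E:recursion}.

We next compute $f^\flat(z')$, where $z'$ has length $d-1$. By Lemma~\ref{L:H}(3), it is the value of $D_{w_{[d,2d-1]}}f_d(\,\cdot\,;y)$ at $(y,z')$. We have $w_{[d,2d-1]}=s_{d-1}\cdots s_1\,\gamma(w_{[d,2d-2]})$, and lengths add. So $f^\flat(z')$ is the value at $x=y$ of $D_{d-1}\cdots D_1Q$, where
$$Q(x_1,\dots,x_d):=\bigl(H_{x_2,\dots,x_d}f_d(x_1,\,\cdot\,;y)\bigr)(z')$$
is symmetric in $x_2,\dots,x_d$. Lagrange's formula for $\partial_{d-1}\cdots\partial_1$ gives
$$\dot x_dD_{d-1}\cdots D_1Q=\dot x_1\cdots\dot x_d\,\partial_{d-1}\cdots\partial_1Q=\sum_{j=1}^d\dot x_j\,\kappa_j(x)^*\,Q(x_j,x_\hj).$$
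By stability, $Q(y_j,y_\hj)=\br y{y_j,y_\hj}\,\gamma\hat f_{d-1}(z';y_\hj)$. Moreover,
$$R(y)^*\,\gamma\br y{y_j,y_\hj}=\br y{y_j,y_\hj}\,\gamma(R(y_\hj)^*)\,h_1(t\ominus y_j),\qquad h_1(t\ominus y_j)A_1=\frac{\dot t}{\dot y_j}A_1.$$
Since $A_1$ commutes with $\gamma^2(\cH)$, the second term of \eqref{E:two terms} becomes
$$\sum_{i,j}\kappa_j(y)^*\kappa_i(z)\ \br y{y_j,y_\hj}\,\gamma(R(y_\hj)^*)\ A_1\,\gamma^2\hat f_{d-1}(z_\hi;y_\hj)\ \gamma(R(z_\hi))\,\br{z_i,z_\hi}z.$$
Substituting the expansion of $\hat f_{d-1}$, this equals
$$\sum_{|J|=|I|=d-1}S_J(y;c)^*\,A_1\,\gamma^2(K_{J,I})\,S_I(z;b).$$
Move $A_1$ next to $S_I$ and apply Proposition~\ref{P:transfer}. Then move it back next to $S_J^*$ and apply the image of that proposition under $*$. This produces the second sum in \eqref{E:recursion}. Using the second expansion in Proposition~\ref{P:transfer} on the right throughout gives the statement for $\tilde\cT$.
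\end{proof}

We shall apply the theorem by way of the identity
\begin{equation}\label{E:step}
\br{y,t,a}{z,t,a}=R(y)^*\,\gamma\br{y,a}{z,a}\,R(z).
\end{equation}

\section{Triple Edelman-Greene coefficients}
Shifting $w$ only shifts the indices of the variables $a_j$ in $F_w(z/y;a)$. So we may assume $w\in S_n$.

\begin{thm}\label{T:triple}
Let $w\in S_n$, $d=d(\la)$, and $M\ge n+d$; if $\mu=\emptyset$, one may also take $M=n$. Put $c=(b_0,b_{-1},\dots)$ and
$$K:=\cT(a_1;c,b_+)\,\cT(a_2;c,b_+)\cdots\cT(a_M;c,b_+)\,\delta_\mu.$$
Then $k^w_{\la/\mu}(a,b)$ is the coefficient of $A_{\gamma^d(w)}$ in $K_{J(\la),I(\la)}$.
\end{thm}
\begin{proof}
For $1\le j\le M+1$, consider the stable family of level $n+1-j$ given by
$$f^{(j)}:=G_\mu(z/y;b)\,\br{y,a_j,\dots,a_M}{z,a_j,\dots,a_M},$$
for $z,y$ of length at most $d$. If $M\ge n+d$, then $f^{(M+1)}$ is the scalar family $G_\mu$, and $\delta_\mu$ represents it in $(c,b_+)$ by Corollary~\ref{C:scalar}(2). If $\mu=\emptyset$ and $M=n$, it is the family $\br yz$, represented by $\delta_\emptyset$. By \eqref{E:step} and Theorem~\ref{T:recursion}, $K$ represents $f^{(1)}$.

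The coefficient of $A_{\gamma^d(w)}$ in $\hat f^{(1)}_d$ is the $d$-th Durfee component of $F_wG_\mu$. To compute it we may set $A_1=\dots=A_d=0$, which replaces each $E_I$ by $\G_{w_I}$. So this component is $\sum_\nu k_\nu\Phi_\nu$, where $k_\nu$ is the coefficient of $A_{\gamma^d(w)}$ in $K_{J(\nu),I(\nu)}$. Now apply Corollary~\ref{C:scalar}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:intro triple}]
By \eqref{E:pos}, the right-hand factors in $\cT(a_j;c,b_+)$ are $\{b_i\ominus a_j\mid i>0\}$-positive, and the left-hand factors are $\{a_j\ominus b_i\mid i\le0\}$-positive. As $j$ varies, all of these sets are pairwise disjoint.
\end{proof}

\begin{example}\label{X:triple}
Let $n=M=3$ and $\mu=\emptyset$. By Example~\ref{X:small}, after the steps $a_3$ and $a_2$ the entry for $\la=(1)$ is
$$A_1+h_1(a_2\ominus b_0)\,A_2\,h_1(b_1\ominus a_2).$$
Modulo $A_1$, the last step only applies $\gamma$. Hence
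$$k^{s_2s_1}_{(1)/\emptyset}=b_1\ominus a_2,\qquad k^{s_1s_2}_{(1)/\emptyset}=a_2\ominus b_0,\qquad k^{s_1s_2s_1}_{(1)/\emptyset}=(a_2\ominus b_0)(b_1\ominus a_2).$$
At $\beta=0$ these agree with the hook formula of \cite[\S10]{LLS}.
\end{example}

\section{Double Edelman-Greene coefficients}
Choose $N$ so that $w$ is supported in $(-N,N]$ and $\la$ fits in the $N\times N$ square. In this section, permutations of $(-N,N]$ are regarded as elements of $S_{2N}$. We write $a_-=(a_{1-N},\dots,a_0)$, $a_+=(a_1,\dots,a_N)$, and $a=(a_-,a_+)$. We write $a_{>j}$ for the infinite alphabet $(a_{j+1},a_{j+2},\dots)$.

\subsection{The formula}
Let $c=(c_1,c_2,\dots)$ be an auxiliary alphabet, and put
$$\tilde K:=\tilde\cT(a_1;c,a_{>1})\,\tilde\cT(a_2;c,a_{>2})\cdots\tilde\cT(a_N;c,a_{>N})\,\delta_\emptyset.$$
Let $\nu$ fit in the $N\times N$ square, with $d=d(\nu)$ and $\sigma=\omega(w_{J(\nu)})\in S_N$. Let $J$ be a $d$-subset, and choose $r$ with $J\subset[r]$. Form the maps $\Psi$ of \eqref{E:Psi} with $m=N$, $p=N-d$, and $y=a_-$, and put
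$$B_{\nu,J}:=\sum_{v\in S_N}\Bigl(\text{coefficient of }A_{v\,\gamma^p(w_J^{-1})}\text{ in }\Psi_{c_1}\cdots\Psi_{c_r}(A_\sigma)\Bigr)A_v.$$
Finally, for $u=w_\nu v$ with $v\in S_N$, define
\begin{equation}\label{E:C}
\sum_{w\in S_{2N}}C_{u,w}A_w:=\sum_{|J|=d}B_{\nu,J}\,\gamma^{N-d}(\tilde K_{J,I(\nu)})\,A_v\qquad\text{in }\cH_{2N}.
\end{equation}
For all other $u\in S_{2N}$, put $C_{u,w}:=0$.

\begin{thm}\label{T:double}
The scalars $C_{u,w}=C_{u,w}(a)$ depend only on $a$, and
$$k^w_\la(a)=\sum_{u\in S_{2N}}C_{w_{\la'},\,\omega(u)}(a^\dagger)\ C_{u,w}(a).$$
\end{thm}

Theorem~\ref{T:double} is proved in \S\ref{SS:proof double}.

\begin{proof}[Proof of Theorem \ref{T:intro double}]
By \eqref{E:pos} and Corollary~\ref{C:several}, the expression \eqref{E:C} is positive in the three disjoint sets
$$\{a_j\ominus a_k\mid0<j<k\},\qquad\{a_j\ominus c_k\mid0<j\le N\},\qquad\{c_k\ominus a_i\mid-N<i\le0\}.$$
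Choose $L\ge N$ at least as large as every index of an $a$-variable occurring in these expressions, and put $c_k=a_{L+k}$. Then $C_{u,w}(a)$ is expressed positively in
$$\{a_j\ominus a_k\mid0<j<k\}\cup\{a_k\ominus a_i\mid k>N,\ -N<i\le0\}.$$
Substituting $a_i\mapsto\bar a_{1-i}$ for all $i$ expresses $C_{u',w'}(a^\dagger)$ positively in
$$\{a_k\ominus a_j\mid k<j\le0\}\cup\{a_i\ominus a_k\mid0<i\le N,\ k\le-N\}.$$
These are disjoint subsets of $\{a_i\ominus a_j\mid i\prec j\}$.
\end{proof}

\begin{example}
For $w=s_1s_2\in S_\Z$ and $\la=(1)$, only $u=w_{(1)}$ contributes. The terms $J=\{1\}$ and $J=\{2\}$ of \eqref{E:C} give
$$k^w_{(1)}(a)=(a_2\ominus c_1)+(c_1\ominus a_0)\bigl(1+\beta(a_2\ominus c_1)\bigr)=a_2\ominus a_0,$$
in agreement with Example~\ref{X:triple}.
\end{example}

\subsection{Proof of Theorem \ref{T:double}}\label{SS:proof double}
Write $x=(x_-,x_+)$, with both halves of length $N$. Define a linear map $\cC$ on $\cH_{2N}$ by
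$$\cC(A_u):=\co u_a\br a{x_-,a_+}.$$
The polynomial $\br a{x_-,a_+}$ is balanced in $x_-$ and does not involve $x_+$. Therefore $\cC$ commutes with right multiplication by $\cH_N$, and $\cC(A_u)=0$ if $u$ has a descent after position $N$.

\begin{lem}\label{L:half}
For all $u\in S_{2N}$, we have $\cC(A_u)=\sum_wC_{u,w}A_w$.
\end{lem}
\begin{proof}
We may assume $u=w_\nu$. By \eqref{E:step} and Theorem~\ref{T:recursion}, the array $\tilde K$ represents the level $N$ family $\br{y,a_+}{z,a_+}$ in the alphabets $(c,a_{>0})$. With $p=N-d$, Lemma~\ref{L:extract} gives
$$\cC(A_{w_\nu})=\sum_J\Bigl(\co\sigma_{a_-}\br{a_-}{x',y}\,\gamma^p(E_J(y;c)^*)\Bigr)\,\gamma^p(\tilde K_{J,I(\nu)}).$$
It remains to identify the factor in parentheses with $B_{\nu,J}$. Truncate $c$ to $(c_1,\dots,c_r)$. For each $k$, the algebra $\cH$ is a free left $\cH_k$-module on the $A_\tau$ with $\tau$ minimal in $S_k\tau$. The $\cH_d$-coefficient of $A_{w_J^{-1}}$ in $\br{y,c}{c,y}=\br{c,y}{y,c}^*$ is $E_J(y;c)^*$. If $\tau$ is minimal in $S_d\tau$, then $\gamma^p(\tau)$ is minimal in $S_N\gamma^p(\tau)$. So by \eqref{E:split}, for $(x',y)\sim a_-$, the $\cH_N$-coefficient of $A_{\gamma^p(w_J^{-1})}$ in $\br{a_-,c}{x',c,y}$ is
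$$\br{a_-}{x',y}\,\gamma^p(E_J(y;c)^*).$$
Apply $\co\sigma_{a_-}$ and use Corollary~\ref{C:several}.
\end{proof}

In particular, $C_{u,w}$ depends only on $a$. Now let $x\sim a$, and put
$$\mathbf F:=\sum_{w\in S_{2N}}F_w(x_-/a_-;a)A_w.$$
Let $\theta$ be the algebra map that sends $A_1,\dots,A_N$ to $0$ and $A_{N+i}$ to $A_i$. By definition, $\mathbf F=\theta\br{a_-,a}{x_-,a}$. We have
$$\br{a_-,a}{x_-,a}=\gamma^N\br a{x_-,a_+}\cdot\br{a_-,x_-}{x_-,a_-}.$$
Put $U:=\theta\br{a_-,x_-}{x_-,a_-}\in\cH_N$. Using \eqref{E:interp} and the right $\cH_N$-linearity of $\cC$, we obtain
\begin{equation}\label{E:F}
\mathbf F=\br a{x_-,a_+}\,U=\cC\bigl(\br ax\bigr)\,U=\cC\bigl(\br ax\,U\bigr).
\end{equation}

Let $\omega$ act on $\cH_{2N}$. It sends $\br{a_-,x_-}{x_-,a_-}$ to $\br{(x_-)^\dagger,(a_-)^\dagger}{(a_-)^\dagger,(x_-)^\dagger}$, whose image in $\cH_N$ is $\br{(x_-)^\dagger}{(a_-)^\dagger}$.Hence $\omega(U)=\gamma^N\br{(x_-)^\dagger}{(a_-)^\dagger}$, and
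$$\omega\bigl(\br ax\,U\bigr)=\br{a^\dagger}{x^\dagger}\ \gamma^N\br{(x_-)^\dagger}{(a_-)^\dagger}=\br{a^\dagger}{(x_+)^\dagger,(a_-)^\dagger}.$$
The right side is $\br a{x_-,a_+}$ with $(x,a)$ replaced by $(x^\dagger,a^\dagger)$. By Lemma~\ref{L:half} and \eqref{E:interp}, the coefficient of $A_u$ in $\br ax\,U$ is therefore
$$\sum_vC_{v,\omega(u)}(a^\dagger)\,\G_v(x^\dagger;a^\dagger)=\sum_vC_{\omega(v),\omega(u)}(a^\dagger)\,\G_v(x;a).$$
Substitute this into \eqref{E:F}, take the coefficient of $A_w$, and apply $\co{w_\la}_a$. Since $\omega(w_\la)=w_{\la'}$, the theorem follows. \qed

\end{document}
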